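\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{gencontext}{General context}
\newtheorem{context}[theorem]{Context}
\numberwithin{equation}{section}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{r}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\V{\mathbf V}
\newcommand\K{\mathbf K}
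\newcommand\R{\mathbf R}
\newcommand\U{\mathbf U}
\newcommand\e{\mathbf e}
\newcommand\ba{\mathbf a}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\fa{\mathfrak a}
\newcommand\cC{\mathcal C}
\newcommand\uX{\underline X}
\newcommand\uZ{\underline Z}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\sm[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{The Gröbner ring problem for irrational monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a monomial order whose archimedean components have rank at most two; this covers all rational orders and all orders in two variables. We prove that the finitely generated polynomial ideals over a valuation domain all have finite Gröbner bases iff the domain has Krull dimension $\le1$ and its value group has no irrational ratio in common with the order. We then show that for arbitrary orders there is no criterion in terms of the value group and the residue field. Finite Gröbner bases always exist over the ring of complex Puiseux series, and they can fail to exist over the ring of complex Hahn series with rational exponents.
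\end{abstract}

\noindent MSC 2020: 13P10, 13F30, 13F05, 13D02.

\smallskip\noindent Keywords: Gröbner ring conjecture, irrational monomial order, valuation domain, Bézout domain, Buchberger's algorithm, Hahn series.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Gamanda, Lombardi, Neuwirth, and Yengui \cite{GLNY,LNY} extend the algorithms of Buchberger and Schreyer to non-Noetherian base rings, under the hypothesis that the module of leading terms is finitely generated. The Gröbner ring conjecture predicted that this hypothesis always holds over a valuation domain of Krull dimension $\le1$ (see \cite{Y15}). This is true in one variable \cite{LSY}, for the lexicographic order \cite{Y14}, and for all rational orders (Zheng \cite{Z}; a solution by Yengui is announced in \cite{LNY}). It is false in general: Yengui \cite{Y21} found a counterexample with an irrational order in two variables (see also \cite{GY}).

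Our goal is to find out what governs finiteness for irrational orders. Theorem~\ref{thA} gives a necessary and sufficient condition for all orders whose archimedean components have rank $\le2$: besides the dimension, the only obstruction is an irrational ratio shared by the order and the value group. This contains the rational case and solves the problem completely in two variables.

The value group $\QQ$ has no irrational ratio, so one would then expect the conjecture to hold for this group and every order. Theorem~\ref{thB} shows that it does not. In fact, finiteness of Gröbner bases is not determined by the order, the value group, and the residue field (Corollary~\ref{groups}).

Unlike \cite{GLNY}, we work in classical mathematics. The only finiteness theorem on Gröbner bases over non-Noetherian rings that we use is the lexicographic one.

\section{Monomial orders and value groups}

\begin{gencontext}
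$\V$ is a valuation domain with maximal ideal $\m$, residue field $k$, field of fractions $\K$, valuation $v$, and value group $\Gamma$. When $\dim\V\le1$, we view $\Gamma$ as a subgroup of $\RR$. We write $\V[\uX]=\V[X_1,\dots,X_n]$ with $n\ge1$, and $>$ is a monomial order, extended to the group $\ZZ^n$ of exponents of Laurent monomials.
\end{gencontext}

\begin{definition}\leavevmode
\begin{itemize}
\item A ring $\R$ is \emph{Gröbner for $>$} if, for each finitely generated ideal $I$ of $\R[\uX]$, the ideal $\LT(I)$ generated by the leading terms of its elements is finitely generated.
\item Let $\ZZ^n=H_0\supsetneq\dots\supsetneq H_l=0$ be the convex subgroups for $>$. The ordered group $H_{i-1}/H_i$ is isomorphic to a subgroup $A_i$ of $\RR$, unique up to a positive factor. The $A_i$ are the \emph{components} of $>$, and their largest rank is the \emph{width} of $>$.
\item A \emph{ratio} of a subgroup of $\RR$ is a quotient of two of its positive elements. When $\dim\V\le1$, we say that $\V$ and $>$ \emph{resonate} if some irrational number is both a ratio of $\Gamma$ and a ratio of a component of $>$.
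\end{itemize}
\end{definition}

Each projection $H_{i-1}\to A_i$ extends to a homomorphism $w_i\colon\ZZ^n\to A_i$, and $>$ compares the values of $(w_1,\dots,w_l)$ lexicographically. The orders of width $1$ are the rational orders. All orders in two variables have width $\le2$, and so do all orders in three variables that refine the total degree.

We shall use the following known results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item The ring $\V[\uX]$ is coherent \cite{Gl,RG}. A finitely presented $\V$-module is a finite direct sum of modules $\V/a\V$ \cite{FS}.
\item If $\dim\V\le1$, then $\V$ is Gröbner for the lexicographic order in any number of variables \cite[Theorem~4]{Y14}.
\item $\V$ has a faithfully flat extension with the same value group and residue field which is a maximal valuation domain. If $\V$ is maximal and is not a field, then $\K/\V$ is injective and its endomorphism ring is $\V$ \cite{FS,Ma}.
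\item A valued field whose value group is contained in $\QQ$ and whose residue field embeds in $\CC$ embeds, as a valued field, in the field $\CC((\pi^\QQ))$ of Hahn series \cite{Ka}.
\end{enumerate}
\end{theorem}

Free modules carry the term over position order. For a finitely generated ideal $\fa$, we denote by $H^i_\fa$ the local cohomology computed by the \v Cech complex. Thus $H^0_\fa(M)$ consists of the elements of $M$ killed by a power of $\fa$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item For a submodule $U$ of $\V[\uX]^m$, let $I_U\subseteq\V[\uX,E_1,\dots,E_m]$ be generated by the $E_iE_j$ and the $\sum u_iE_i$ with $u\in U$. Order monomials first by their part in $\uX$, then lexicographically. Then $\LT(I_U)$ is finitely generated iff $\LT(U)$ is. The components of the new order are those of $>$ and copies of $\ZZ$.
\item If $\dim\V\le1$ and $M$ is a finitely presented $\V[\uX]$-module, then $H^0_\fa(M)$ is finitely presented.
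\item The formation of $\LT(I)$ commutes with flat extensions of the base ring.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $I_U$ is graded by the degree in the $E_i$. The parts of $\LT(I_U)$ of degrees $0$ and $1$ are $0$ and $\LT(U)$, and it contains everything in higher degrees.

(2) By coherence we may assume $\fa=\gen f$. Write $M=\V[\uX]^m/U$. The ideal $I_U:f^\infty$ is obtained from $\gen{I_U,1-fY}$ by eliminating $Y$, so it is finitely generated by Theorem~\ref{known}(2). Its part of degree $0$ vanishes and its part of degree $1$ is $U:f^\infty$.

(3) The intersection of $I$ with the span of the monomials $\le\uX^\mu$ commutes with flat extensions. So does its image under the map taking the coefficient of $\uX^\mu$.
\end{proof}

\section{Two obstructions}

The first obstruction below is classical (see \cite[Example~253]{Y15}). The second is a general form of the phenomenon found in \cite{Y21}.

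\begin{proposition}\label{nec}
If $\V$ is Gröbner for $>$, then $\dim\V\le1$, and $\V$ and $>$ do not resonate.
\end{proposition}

\begin{proof}
If $\dim\V>1$, there are $a\in\m$ and $b\ne0$ such that all powers of $a$ divide $b$. For $I=\gen{1+aX_1,b}$, the ideal $\LT(I)\cap\V=I\cap\V=\bigcup_i\gen{b/a^i}$ is not finitely generated.

Now suppose that $\V$ and $>$ resonate. There are $\mu_1,\mu_2\in\ZZ^n$ and $a_1,a_2\in\m$, with $v(a_2)/v(a_1)$ irrational, such that for all integers $p,q$,
\[
p\mu_1+q\mu_2>0\iff v(a_1^pa_2^q)>0 .
\]
Let $J$ be the ideal of $\V[\uX^{\pm1}]$ generated by the two binomials $a_i\uX^{\mu_i}-1$. If $\mu_2>\mu_1$, then $J$ contains $(a_2/a_1)\uX^{\mu_2-\mu_1}-1$. Continuing with Euclid's algorithm, we find in $J$ leading coefficients of arbitrarily small positive valuation.

No element of $J$ has leading term $1$. Indeed, its part with exponents in $\ZZ\mu_1+\ZZ\mu_2$ would vanish under $\uX^{\mu_i}\mapsto a_i^{-1}$, whereas all monomials $<1$ are sent into $\m$. So the leading coefficients of $J$ generate $\m$, which is not finitely generated. Clearing denominators in the two binomials gives an ideal $I$ of $\V[\uX]$ with the same leading coefficients, and $\LT(I)$ is not finitely generated.
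\end{proof}

\section{Finite Gröbner bases for orders of width at most two}

\begin{theorem}[Gröbner ring theorem in width $\le2$]\label{thA}
Let $>$ be a monomial order of width $\le2$. Then $\V$ is Gröbner for $>$ iff $\dim\V\le1$ and $\V$ and $>$ do not resonate.
\end{theorem}

We shall flatten the Gröbner degeneration, in the spirit of \cite{RG}, by the blow-ups that Euclid's algorithm prescribes. If this process never stops, two determinants exhibit a resonance.

\subsection{Counting generators}

For a $\V$-module $N$, let $\rk(N)\le\infty$ be the supremum of the minimal numbers of generators of its finitely generated submodules. This number does not increase on passing to a subquotient, and it is subadditive in extensions. It is finite if $N$ is finitely generated.

\begin{lemma}\label{lattice}
Let $L'\subseteq L\subseteq\K^r$ be $\V$-modules, with $r\ge1$, and let $p\colon L\to N$ be linear with $\rk(p(L'))\ge r$. Then $L'$ contains a free module $E$ of rank $r$ such that $\ker p\subseteq\m E$.
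\end{lemma}

\begin{proof}
Take $E\subseteq L'$ finitely generated such that $p(E)$ needs $r$ generators. Then $E$ is free of rank $r$ and $E\cap\ker p\subseteq\m E$. Every vector of $\K^r$ outside $\m E$ has a $\V$-multiple in $E\setminus\m E$, so it does not lie in $\ker p$.
\end{proof}

\subsection{One blow-up}

Let $C$ be a ring and $M$ a $C[s,t]$-module on which $st$ acts injectively. Inside $M[1/st]$, put
\[
N=(M[1/s]\cap M[1/t])/M=H^1_{\gen{s,t}}(M).
\]
Let $\tau=t/s$ and $M'=M[\tau]=\sum_{i\ge0}\tau^iM$. Define $N'$ in the same way from the $C[s,\tau]$-module $M'$. The module $W$ below is an analogue of the limit of a Wong sequence of a matrix pencil \cite{Wo}.

\begin{lemma}\label{blow}\leavevmode
\begin{enumerate}
\item There are a $C[s,t]$-submodule $W\subseteq N$ with $tW\subseteq sW$ and a surjective $C[s,t]$-linear map $\psi\colon sW\to N'$ such that $\psi(tx)=\tau\psi(sx)$ for all $x\in W$.
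\item If $N=0$, then $M\otimes_{C[s,t]}C[s,\tau]\to M'$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\widetilde W=M[1/s]\cap t^{-1}M[\tau^{-1}]$ and $Q=M[1/s]\cap M[\tau^{-1}]$. Both lie between $M$ and $M[1/s]\cap M[1/t]$. Let $W=\widetilde W/M$. From $M[\tau^{-1}]=M+st^{-1}M[\tau^{-1}]$ we get $Q=M+s\widetilde W$. As $t\widetilde W\subseteq Q$, it follows that $tW\subseteq sW=Q/M$. Moreover,
\[
M'[1/s]\cap M'[1/\tau]=M[1/s]\cap(M[\tau]+M[\tau^{-1}])=M'+Q .
\]
Let $\psi\colon Q/M\to(M'+Q)/M'$ be the natural map.

(2) Suppose that $\sum_{i\le d}m_i\otimes\tau^i$ maps to $0$, with $d\ge1$. Then $t^dm_d\in sM$. Since $N=0$, we have $m_d=sm$ with $m\in M$. So $m_d\otimes\tau^d=tm\otimes\tau^{d-1}$, and we conclude by induction on $d$.
\end{proof}

\subsection{Termination of the blow-ups}

\begin{context}\label{ctx}
We assume $\dim\V\le1$ and put $C=\V[\uX]$. The indeterminates $s,t$ have weights $0<\alpha<\beta$, where $\beta/\alpha$ is irrational and is not a ratio of $\Gamma$. Let $(s_0,t_0)=(s,t)$, and let $(s_{j+1},t_{j+1})$ be the pair $\{s_j,t_j/s_j\}$ ordered by increasing weight. Put $B_j=C[s_j,t_j]$.

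Let $M_\infty$ be a finitely presented $C[s^{\pm1},t^{\pm1}]$-module with a fixed finite set of generators. These generate a $B_j$-submodule $M_j$, and we put $N_j=H^1_{\gen{s_j,t_j}}(M_j)$.
\end{context}

Each $M_j$ is finitely presented, by Lemma~\ref{basic}(2) applied to $\gen{s_jt_j}$. Every Laurent monomial of nonnegative weight is a monomial in $s_j,t_j$ for $j$ large. Consequently:
\begin{equation}\label{ray}
\parbox{0.85\textwidth}{a real-valued homomorphism on the group of Laurent monomials in $s,t$ which is positive on $s_j$ and $t_j$ for infinitely many $j$ is proportional to the weight.}
\end{equation}

\begin{proposition}\label{flat}
In Context~\ref{ctx}, we have $N_j=0$ for $j$ large.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to an isolated point.}
Every element of $N_j$ is killed by a power of $\gen{s_j,t_j}$. So $N_j$ has the same support over $C$ as its submodule killed by $s_j$ and $t_j$. This submodule is isomorphic to $(s_jM_j:_{M_j}t_j)/s_jM_j$, which is finitely presented over $C$. The supports of the $N_j$ are therefore closed, and they decrease by Lemma~\ref{blow}(1). The space $\operatorname{Spec}C$ is the union of the spectra of $k[\uX]$ and $\K[\uX]$, hence is Noetherian. So the supports are eventually constant.

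Suppose that the limit is nonempty, and let $\p$ be the generic point of one of its components. From now on, $j$ is large. The construction of the $N_j$ commutes with flat extensions of $C$, and we make three of them.
\begin{itemize}
\item Localise $\V$ at $\p\cap\V$, so that $\p\supseteq\m$.
\item Number the variables so that $X_1,\dots,X_e$ give a transcendence basis of the residue field of $\p$ over $k$. Replace $\V$ by the valuation domain $\V[X_1,\dots,X_e]_{\m\V[X_1,\dots,X_e]}$, keeping the other variables. Now $\p$ is a maximal ideal, and an isolated point of the support.
\item Pass to a maximal valuation domain by Theorem~\ref{known}(3). Exactly one prime lies over $\p$, and it is still isolated in the support.
\end{itemize}
The new value group is $\Gamma$ or $0$. Let $\pi$ be a nonzero element of $\m$, or $\pi=0$ if $\V$ is a field. Let $\fa\ni\pi$ be a finitely generated ideal with radical $\p$, and put $\q_j=\gen{\fa,s_j,t_j}$. Since $\p$ is isolated and $H^0_{\gen{s_j,t_j}}(M_j)=0$, we have
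\[
0\ne\widetilde N_j:=(N_j)_\p=H^0_\fa(N_j)=H^1_{\q_j}(M_j).
\]
A finitely presented $B_j$-module killed by a power of $\q_j$ is finitely presented over $\V$. Since $M_j[1/s_j]/M_j$ is a union of finitely presented $B_j$-modules, coherence shows that every finitely generated $\V$-submodule of $\widetilde N_j$ is finitely presented. Such a submodule is a direct sum of cyclic modules, each killed by a power of $\pi$.

\smallskip\emph{Step 2: $\rk(\widetilde N_j)$ is finite for $j$ large.}
The module $P=H^0_{\gen\pi}(M_j)$ is finitely presented. Replacing $\pi$ by a power, we may assume $\pi P=0$. By the end of Step~1, $\rk(\widetilde N_j)$ can be computed on the submodule killed by $\pi$. Put $\overline M=M_j/P$. The submodule of $H^1_{\q_j}(\overline M)$ killed by $\pi$ is a quotient of $H^0_{\q_j}(\overline M/\pi\overline M)$, which is finitely generated over $\V$. It thus suffices to show that $H^1_{\q_j}(P)$ is finitely generated over $\V$.

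Let $O=\V/\pi\V$; its maximal ideal is nil. Suppose that the support of $P$, a closed subset of $\operatorname{Spec}(B_j\otimes k)$, has dimension $d\ge2$. Lifting a Noether normalisation makes $P$ a finitely presented module over $O[\uZ]=O[Z_1,\dots,Z_d]$. Localised at $\m\V[\uZ]$, it becomes a finitely presented module over a valuation domain, killed by $\pi$. It then embeds in a free module over the localisation of $O[\uZ]$. Clearing denominators gives an $O[\uZ]$-linear map $P\to O[\uZ]^h$ whose kernel $P'$ consists of the elements killed by a polynomial with a unit coefficient. So $P'$ is a $B_j$-submodule. It is finitely presented by coherence, and its support has dimension $<d$.

Choose monic polynomials $g_i(Z_i)$ in the radical of $\q_j$, and let $\mathfrak n=\gen{g_1,\dots,g_d}$. They form a regular sequence of length $\ge2$ in $O[\uZ]$. So $H^1_{\mathfrak n}(P/P')$ is isomorphic to $H^0_{\mathfrak n}$ of the cokernel of $P\to O[\uZ]^h$, and is finitely generated over $\V$. As $\mathfrak n$ cuts out finitely many closed points in the support of $P$, the module $H^1_{\q_j}(P/P')$ is a direct summand of it.

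We repeat this with $P'$, and so on, until we reach a submodule $P''$ whose support $Y_j$ has dimension $\le1$. It remains to see that $Y_j$ misses the point $\sqrt{\q_j}$ for $j$ large, for then $H^1_{\q_j}(P'')=0$.

The successive quotients have no nonzero submodule with support of dimension $\le1$, so $P''$ is the largest such submodule of $P$. As $s_jt_j$ acts injectively, no submodule of $P$ has a component of its support inside $s_jt_j=0$. Hence $Y_j$ is the closure of its part where $s,t$ are invertible, and this part does not depend on $j$. If $Y_j$ contains $\sqrt{\q_j}$, one of its curves has a place at which $s_j$ and $t_j$, and hence $s$, vanish. There are only finitely many places at which $s$ vanishes. Each has integer values, so by \eqref{ray} it occurs for finitely many $j$ only.

\smallskip\emph{Step 3: lifting to matrices.}
By Lemma~\ref{blow}(1), localised at $\p$, the numbers $\rk(\widetilde N_j)$ do not increase. They are eventually equal to some $r\ge1$. Call a \emph{lifting} of $\widetilde N_j$ a surjection $p\colon L\to\widetilde N_j$ from a $\V$-submodule $L\subseteq\K^r$, together with matrices $S,T\in\mathrm M_r(\K)$ that stabilise $L$ and induce $s_j,t_j$. The matrices need not commute.

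A lifting exists. This is clear if $\V$ is a field. Otherwise $\widetilde N_j$ contains a direct sum of $r$ nonzero modules $\V/a_i\V$. This submodule is essential because $\rk(\widetilde N_j)=r$. By Theorem~\ref{known}(3), $\widetilde N_j$ embeds in $(\K/\V)^r$, and $s_j,t_j$ extend to endomorphisms given by matrices over $\V$. Take for $L$ the preimage of $\widetilde N_j$.

In any lifting, $v(\det S)$ and $v(\det T)$ lie in $(0,\infty]$. Indeed, with $E$ as in Lemma~\ref{lattice} for $L'=L$, high powers of $S$ and $T$ map $E$ into $\ker p\subseteq\m E$.

Let $W\subseteq\widetilde N_j$ and $\psi$ be given by Lemma~\ref{blow}, and put $L_1=p^{-1}(W)$. The module $p(SL_1)=s_jW$ surjects onto $\widetilde N_{j+1}$. Lemma~\ref{lattice} with $L'=SL_1$ shows that $S$ is invertible and that $\ker p\subseteq SL_1$. Therefore
\[
TL_1\subseteq SL_1+\ker p=SL_1 .
\]
So $x\mapsto\psi(s_jp(x))$ is a lifting $L_1\to\widetilde N_{j+1}$ in which $S$ induces $s_j$ and $S^{-1}T$ induces $t_j/s_j$.

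We iterate this. The two members of the pair are exchanged infinitely often, so all the matrices are invertible. The homomorphism defined by $s_j\mapsto v(\det S)$ and $t_j\mapsto v(\det T)$ thus has values in $\Gamma$, and it is positive on $s_i,t_i$ for all $i\ge j$. By \eqref{ray}, $\beta/\alpha$ is a ratio of $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The conditions are necessary by Proposition~\ref{nec}. Assume that they hold. For $w\colon\ZZ^n\to\RR$, let $\ini_w(I)$ be the ideal generated by the parts of highest weight of the elements of $I$. We have $\LT(I)=\ini_{w_l}(\cdots\ini_{w_1}(I))$. It is therefore enough to show that $\ini_w(I)$ is finitely generated whenever $I$ is, for $w=w_i\colon\ZZ^n\to A=A_i$.

Let $C[A]$ be the group algebra over $C=\V[\uX]$, with monomials $y^a$. Let $\widetilde I\subseteq C[A]$ be generated by the image of $I$ under $\uX^\mu\mapsto\uX^\mu y^{-w(\mu)}$, and put $\widetilde I_+=\widetilde I\cap C[A_{\ge0}]$. These ideals are graded when $\uX^\mu y^a$ has degree $w(\mu)+a$. The elements of degree $d$ in $\widetilde I_+$ are the $\sum c_\mu\uX^\mu y^{d-w(\mu)}$, where $\sum c_\mu\uX^\mu\in I$ has all its terms of weight $\le d$. So $\ini_w(I)$ is the image of $\widetilde I_+$ under the map that kills the $y^a$ with $a>0$. We show that $\widetilde I_+$ is finitely generated.

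If $A$ is cyclic, this follows from Lemma~\ref{basic}(2). Otherwise, write $A=\ZZ\alpha+\ZZ\beta$ with $0<\alpha<\beta$. We are in Context~\ref{ctx} with $s=y^\alpha$, $t=y^\beta$, and $M_j=B_j/(\widetilde I\cap B_j)$. By Proposition~\ref{flat} and Lemma~\ref{blow}(2), the ideal $\widetilde I\cap B_{j+1}$ is generated by $\widetilde I\cap B_j$ for $j$ large. Since $C[A_{\ge0}]=\bigcup B_j$, the result follows.
\end{proof}

\begin{example}
Order the monomials of $\V[X,Y]$ by the weights $(1,\theta)$, with $\theta>0$ irrational. If $\Gamma=\ZZ+\ZZ\sqrt2$, then $\V$ is Gröbner for this order iff $\theta\notin\QQ(\sqrt2)$. If $\Gamma\subseteq\QQ$, it is Gröbner for every $\theta$. If $\Gamma=\RR$, it is Gröbner for none.
\end{example}

\section{The case of the value group $\QQ$}

In this section $\V=\CC[[\pi^\QQ]]$ is the valuation ring of $\K=\CC((\pi^\QQ))$. Nonzero integers are units of $\V$, and no order resonates with $\V$.

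\begin{theorem}[Failure of the conjecture for the value group $\QQ$]\label{thB}
There is a monomial order, in finitely many variables, for which $\CC[[\pi^\QQ]]$ is not Gröbner.
\end{theorem}

We shall apply an infinite sequence of row and column operations to a matrix of Laurent polynomials, while the valuations of its coefficients tend to $0$. As these valuations are rational, products and quotients of the initial coefficients cannot achieve this: new values have to arise from cancellations. We first give a recurrence that produces such cancellations, then express it by anticommutators of matrices. Finally, we choose exponents for which the row and column operations compute exactly these anticommutators.

\subsection{A recurrence with rational valuations}

The recurrence is of Hénon type; compare the valuations attached to plane polynomial maps in \cite{FJ}.

\begin{lemma}\label{rec}
Let $T\ge4$ and $q=2^{T-2}$. There is a sequence $(u_n)_{n\ge0}$ in $\V$ with
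\[
v(u_n)=q^{-n},\qquad u_n=u_{n+1}^q(1+u_{n+T}).
\]
\end{lemma}

\begin{proof}
The recurrence defines homomorphisms $R_n\to R_{n+1}$ between the polynomial rings $R_n=\QQ[u_n,\dots,u_{n+T-1}]$. Let $v_n$ be the monomial valuation of $R_n$ that is trivial on $\QQ$ and satisfies $v_n(u_i)=q^{-i}$. We have $v_{n+1}(u_n)=q^{-n}$, so $v_{n+1}\ge v_n$ on $R_n$. The limit $v$ is a valuation on $\varinjlim R_n$ with values in $[0,\infty]$. Dividing by the prime ideal $v^{-1}(\infty)$ and taking fractions gives a valued field $F$, generated by $u_0,\dots,u_{T-1}$, which contains the desired sequence. Its residue field is countable of characteristic $0$. By Theorem~\ref{known}(4), it suffices to show that $v(F^\times)\subseteq\QQ$.

Let $\lambda$ be the positive root of $\lambda^T=q\lambda+1$. We have $\lambda^{T-1}>q$, so $\lambda>\sqrt2$ and $q\lambda^2>q\lambda+1=\lambda^T$. As $u_{n+T}=u_n/u_{n+1}^q-1$, induction shows that $u_n$ is a quotient of two polynomials of degree $\le\lambda^n$ in $u_0,\dots,u_{T-1}$.

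Suppose that $v(f)$ is irrational for some $f\in F^\times$. The products
\[
f^bu_0^{a_0}u_1^{a_1}\cdots u_n^{a_n}\qquad(0\le b,a_0\le\lambda^n,\quad 0\le a_1,\dots,a_n<q)
\]
have distinct valuations, so they are linearly independent over $\QQ$. Written over a common denominator, they have numerators of degree $O(\lambda^n)$ in $T$ variables. Hence $(q\lambda^2)^n=O(\lambda^{Tn})$, which is false.
\end{proof}

\subsection{Computing the recurrence with anticommutators}

For square matrices, put $A\circ B=AB+BA$. An \emph{instruction} is a pair $(a,b)$ of distinct elements of $\{1,\dots,m\}$. It acts on a list of matrices $(D_1,\dots,D_m)$ by replacing $D_a$ with $D_a\circ D_b$. The essential point of the next proposition is that the instructions do not depend on $T$.

\begin{proposition}\label{prog}
There are an integer $m$ and a sequence of instructions $(a_j,b_j)_{j\ge0}$, periodic with some period $\ell$, with the following property. For every $T\ge4$, there are matrices $D_{j,e}$ over $\V$ \textup($j\ge0$, $1\le e\le m$\textup), all of the same size, and nonzero scalars $\eta_j\in\V$, such that
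\[
D_{j,a_j}\circ D_{j,b_j}=\eta_jD_{j+1,a_j},\qquad D_{j+1,e}=D_{j,e}\quad(e\ne a_j).
\]
Call $j$ \emph{final} if $j=n\ell+\ell-1$ for some $n\ge0$. In that case
\[
(a_j,b_j)=(1,m-1),\qquad v(\eta_j)=q^{-n},\qquad D_{j,1}\circ D_{j,m}=I .
\]
For all other $j$, the scalar $\eta_j$ is a unit.
\end{proposition}

\begin{proof}
\emph{The state vector.} Let $\xi_n\in\V^d$, where $d=T+3q-1\le4q$, have the following entries:
\begin{itemize}
\item $u_n,\dots,u_{n+T-1}$;
\item for $0\le i\le T-2$, the element $u_{n+T-1-i}^{2^i}$ repeated $2^i$ times, these entries forming the level $i$ of a binary tree;
\item the element $1$ repeated $q$ times.
\end{itemize}
The $q$ leaves of the tree hold $\vartheta_n=u_{n+1}^q$, of valuation $q^{-n}$. Since $\vartheta_nu_{n+T}=u_n-\vartheta_n$, each entry of $\vartheta_n\xi_{n+1}$ has one of the forms
\[
\vartheta_n\cdot u_{n+i}\cdot1\ \ (0<i<T),\qquad(u_n-\vartheta_n)\cdot1\cdot1,\qquad\vartheta_n\cdot c\cdot c,\qquad\vartheta_n\cdot1\cdot1,
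\]
where $c$ is the entry of $\xi_n$ at the parent node. Spread the uses of $\vartheta_n$ and of $1$ evenly over their $q$ copies. We obtain an entrywise product
\[
\vartheta_n\xi_{n+1}=(L_1\xi_n)(L_2\xi_n)(L_3\xi_n),
\]
where the $L_i$ are matrices independent of $n$, with entries $0,\pm1$. They have at most two nonzero entries in each row and at most four in each column. The vector $(1,\dots,1)$ is likewise $L_0\xi_n$, where $L_0$ has one nonzero entry in each row and at most four in each column.

\smallskip\emph{Short maps.} Call a map on $2d\times2d$ matrices \emph{short} if it has the form $y\mapsto\sum_{i=1}^{12}A_iyB_i$ with integer matrices $A_i,B_i$. Put $\Delta_n=\diag(\xi_n)$. There are short maps, independent of $n$ and $y$, such that
\[
\alpha_i(\Delta_n\oplus\Delta_n)=\diag(L_i\xi_n)\oplus I,\qquad\beta(y\oplus I)=I\oplus I,\qquad\gamma(y\oplus I)=\sm0Iy0 .
\]
This is clear for $\beta$ and $\gamma$. For $\alpha_i$, note that $L_i$ is a sum of eight signed partial permutation matrices and that $L_0$ is a sum of four. For such a matrix $A$ we have $\diag(A\xi)=A\diag(\xi)|A|^{\mathsf T}$.

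Write $\widehat y=I_{32}\otimes y$. If $y\mapsto y'$ is short, twelve anticommutators with fixed integer matrices take $\widehat y$ to $2\widehat{y'}$. To see this, use matrix units of size $32$ with distinct indices $0,\infty,i,i'$ ($1\le i\le12$). Taking anticommutators successively with
\[
\sum E_{ii'}\otimes I,\qquad\sum E_{0i}\otimes A_i,\qquad\sum E_{i'\infty}\otimes B_i,\qquad E_{\infty0}\otimes I
\]
yields $2(E_{00}+E_{\infty\infty})\otimes y'$. Next, let $P$ be a diagonal projector of rank $\le16$, and let $F$ be a partial permutation matrix that carries it onto a disjoint one, $P'$. Anticommutators with $F\otimes I$ and $F^{\mathsf T}\otimes I$ take $P\otimes y'$ to $F\otimes y'$ and then to $(P+P')\otimes y'$. Four such doublings give $2\widehat{y'}$.

\smallskip\emph{One period.} The matrices $D_4,\dots,D_m$ are never modified. They are the $6\cdot12$ integer matrices needed for the six short maps below, followed by $D_{m-1}=I_{32}\otimes\sm0I00$ and $D_m=I_{32}\otimes\sm00I0$. The $n$th period starts with $D_1=I_{32}\otimes(\Delta_n\oplus\Delta_n)$ and $D_2=D_3=I$. It runs as follows, each factor $2$ being put into $\eta_j$.
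\begin{enumerate}
\item Execute $(2,1)$ and $(3,1)$, so that $D_2=D_3=D_1$.
\item Apply $\alpha_i$ to $D_i$ for $i=1,2,3$.
\item Execute $(1,2)$ and $(1,3)$, so that $D_1=I_{32}\otimes(\vartheta_n\Delta_{n+1}\oplus I)$.
\item Apply $\beta$ to $D_2$ and $D_3$, and $\gamma$ to $D_1$. Now $D_2=D_3=I$ and $D_1\circ D_m=I$.
\item Execute $(1,m-1)$. The result is $\vartheta_n\,I_{32}\otimes(\Delta_{n+1}\oplus\Delta_{n+1})$; put $\eta_j=\vartheta_n$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The choice of exponents}

Let $\e_1,\e_2,\dots$ denote the standard basis vectors. To the instruction $(a,b)=(a_j,b_j)$ we attach vectors $W_0,\dots,W_m\in\NN^m$. We put $W_a=\e_a+\e_b$, and $W_e=\e_e$ for the other $e\ge1$. We put $W_0=\e_1+\e_m$ if $j$ is final, and $W_0=0$ otherwise.

For $y=(y_0,\dots,y_N)$ and $\nu\in\NN^N$, write $\nu\cdot y=\sum_{e\ge1}\nu_ey_e$. Consider the cone
\[
\cC=\{\,y\in\RR^{1+N}\;;\;0\le y_e\le y_0/50\text{ for all }e\ge1\,\}.
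\]

\begin{lemma}\label{select}
Let $N=m+10^5(m+1)$. For each $j$ there are vectors $o_0,\dots,o_N\in\NN^N$, whose first $m$ coordinates are respectively $W_0,\dots,W_m,0,\dots,0$, with the following properties.
\begin{enumerate}
\item The map $\U\colon y\mapsto y'$ given by $y'_0=y_0-o_0\cdot y$ and $y'_e=o_e\cdot y-y_0$ \textup($e\ge1$\textup) lies in $\mathrm{GL}_{1+N}(\ZZ)$.
\item The other vectors of $\NN^N$ split into finitely many \emph{light} vectors and the remaining \emph{heavy} ones, so that the following holds. Let $z\in\cC$ and $\theta\ge0$, with $\theta=0$ unless $j$ is final. Put $\sigma=z_0+\theta$ and $y=\U^{-1}(z+\theta\e_1)$. Then $y\in\cC$ and
\[
y_e\ge3\sigma\ \ (e\ge1),\qquad y_0-\nu\cdot y\ge3\sigma\ \ (\nu\text{ light}),\qquad\nu\cdot y-y_0\ge3\sigma\ \ (\nu\text{ heavy}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Split $\{m+1,\dots,N\}$ into sets $S_0,\dots,S_m$ of size $\rho=10^5$, with $N\in S_0$. For $i\in S_e$ we shall choose large integers $n_i,p_i$ such that $n_i/p_i$ is close to $(1-\|W_e\|_1/100)/\rho$. The estimates below hold once these integers are large enough and these approximations are good enough. Put
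\begin{gather*}
o_i=p_i\e_i\quad(i>m),\qquad o_e=W_e+\sum_{i\in S_e}n_i\e_i\quad(1\le e\le m),\\
o_0=W_0+\sum_{i\in S_0}n_i\e_i+\sum_{i\in S_1\cup\dots\cup S_m}\e_i .
\end{gather*}
The matrix $O$ with rows $o_1,\dots,o_N$ has determinant $L=\prod p_i$. Define $\ba\in\QQ^N$ by $o_e\cdot\ba=1$ for $1\le e\le N$. Then $\ba_i=1/p_i$ for $i>m$, and $\ba_e$ is close to $1/100$ for $e\le m$.

Write $W_0=\sum_{e=1}^m\kappa_eW_e$. Either all $\kappa_e$ vanish, or $W_0=W_1-W_{m-1}+W_m$. We have
\[
o_0\cdot\ba=\sum_e\kappa_e+\sum_{i\in S_0}\frac{n_i}{p_i}+\sum_{e=1}^m\sum_{i\in S_e}\frac{1-\kappa_en_i}{p_i}.
\]
Choose the pairs $(n_i,p_i)$ with $i\ne N$ first, taking distinct primes $p_i$, with product $P$. No numerator above is divisible by its denominator. So $1-o_0\cdot\ba+n_N/p_N$, which does not depend on $(n_N,p_N)$, is a fraction $R/P$ in lowest terms. It is close to $(1-\|W_0\|_1/100)/\rho$. Choose large $n_N,p_N$ with $Rp_N-Pn_N=1$. Then
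\[
1-o_0\cdot\ba=1/L .
\]
As $\det\U=(1-o_0\cdot\ba)\det O=1$, assertion (1) holds. Equivalently, the $(1,o_e)$ form a basis of $\ZZ^{1+N}$.

\smallskip\emph{A gap.} For $\nu\in\NN^N$, write $(1,\nu)=\sum_{e=0}^Nc_e(1,o_e)$, so that $\nu\cdot\ba=1-c_0/L$. We claim that $\nu$ is one of the $o_e$ if $|c_0|\le5000$.

In that case $\nu\cdot\ba\le2$, so $\nu_1,\dots,\nu_m\le300$. Looking at the first $m$ coordinates gives $|c_e|\le20000$ for $0\le e\le m$. For $i\in S_e$ we have $\nu_i=c_ip_i+r_i$, where $r_i=c_en_i+c_0$ if $e\ge1$ and $r_i=c_0n_i$ if $e=0$. In both cases $|r_i|<p_i/2$. Hence $c_i\ge0$ for all $i>m$. If $c_e<0$ for some $0\le e\le m$, then $r_i<0$, and so $\nu_i>p_i/2$, for all $i\in S_e$. This gives $\nu\cdot\ba>\rho/2$, which is absurd. Thus all the $c_e$ are nonnegative integers with sum $1$, and the claim follows.

Call $\nu$ light if $c_0>5000$ and heavy if $c_0<-5000$. Light vectors satisfy $\nu\cdot\ba<1$, so there are finitely many.

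\smallskip\emph{Estimates.} Let $y'=z+\theta\e_1$; its coordinates lie in $[0,\sigma]$. For every $\nu$ we have
\begin{equation}\label{lin}
\nu\cdot y=(\nu\cdot\ba)\,y_0+(\nu O^{-1})\cdot y'.
\end{equation}
For $1\le e\le m$, the equality $W_e=o_e-\sum_{i\in S_e}(n_i/p_i)o_i$ gives $\|W_eO^{-1}\|_1\le2$. It follows that $\|o_0O^{-1}\|_1\le10$, and that $\|\nu O^{-1}\|_1\le1000\,\nu\cdot\ba$ for all $\nu\in\NN^N$ (check it on the basis vectors). If $j$ is final, the first coordinate of $o_0O^{-1}$ is $\kappa_1=1$. Taking $\nu=o_0$ in \eqref{lin}, we get
\[
y_0/L=y'_0+(o_0O^{-1})\cdot y'\ge z_0+\theta-z_0/5\ge\sigma/2 .
\]
So \eqref{lin} yields $|\nu\cdot y-(\nu\cdot\ba)y_0|\le2000\,(\nu\cdot\ba)\,y_0/L$.

For $\nu=\e_e$ this gives $y_e\le y_0/50$ and $y_e\ge\ba_eL\sigma/4\ge3\sigma$. For $|c_0|>5000$ it shows that $y_0-\nu\cdot y$ has the sign of $c_0$ and absolute value at least $(|c_0|/2-2000)\,y_0/L\ge3\sigma$.
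\end{proof}

We make these choices periodically in $j$ and call the resulting maps $\U_j$. The matrix $\mathbf P=\U_0^{-1}\cdots\U_{\ell-1}^{-1}$ does not depend on $T$. \emph{We now fix $T$ so that $q=2^{T-2}$ exceeds the operator norm of $\mathbf P$.}

The closed cones $\mathbf P^n\cC$ decrease, so their intersection contains a vector $w_0\ne0$. Put $w_{j+1}=\U_jw_j$; all these vectors lie in $\cC\setminus\{0\}$. They will give the weights of the monomials. The valuations of the coefficients will be given by
\[
x_j=\sum_{i\ge j}v(\eta_i)\,\U_j^{-1}\cdots\U_i^{-1}\e_1\in\cC\setminus\{0\}.
\]
These series converge by the choice of $T$, and
\begin{equation}\label{xrec}
\U_jx_j=x_{j+1}+v(\eta_j)\e_1,\qquad x_0=\mathbf P(I-\mathbf P/q)^{-1}\e_1,\qquad x_{j+\ell}=x_j/q .
\end{equation}
In particular, \emph{the $x_j$ are rational}. Lemma~\ref{select} gives, for $e\ge1$,
\begin{equation}\label{scale}
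0<3w_{j+1,0}\le w_{j,e}\le w_{j,0}/50,\qquad0<3x_{j+1,0}\le x_{j,e}\le x_{j,0}/50 .
\end{equation}
Put $\delta_j=\sum_{i\ge j}w_{i,0}\le2w_{j,0}$ and $\varepsilon_j=\sum_{i\ge j}x_{i,0}\le2x_{j,0}$. Both sequences tend to $0$, and the $\varepsilon_j$ are rational by \eqref{xrec}.

\subsection{The row and column operations}

Take indeterminates $X_0,\dots,X_N,Y$ with \emph{degrees} $w_{0,0},\dots,w_{0,N},\delta_0$. Order the monomials by degree, breaking ties lexicographically. Let $\mathcal V$ be the ring of Laurent polynomials over $\V$ in these indeterminates. We compute in the ring of formal sums of Laurent terms over $\K$ that have finitely many terms above any given degree. The valuation of a term is that of its coefficient, and a term is \emph{integral} if its coefficient lies in $\V$. Put $D_{j,e}=I$ for $m<e\le N$.

We shall define scalar Laurent terms $\tau_{j,0},\dots,\tau_{j,N}$, whose monomials are multiplicatively independent, with
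\begin{equation}\label{tau}
\deg\tau_{j,e}=w_{j,e},\qquad v(\tau_{j,e})=x_{j,e}.
\end{equation}
We start with $\tau_{0,e}=\pi^{x_{0,e}}X_e$. Put $\zeta_0=\pi^{\varepsilon_0}Y$ and $\zeta_{j+1}=\zeta_j/\tau_{j,0}$, so that $\zeta_j$ has degree $\delta_j$ and valuation $\varepsilon_j$. Finally, let
\[
A_j=I-\sum_{e=1}^ND_{j,e}\tau_{j,e}^{-1},\qquad\Phi_j=A_j-\tau_{j,0}I,\qquad G_j=\begin{pmatrix}\zeta_j^{-1}I&0\\\Phi_j&\zeta_jI\end{pmatrix}.
\]
The passage from $G_j$ to $G_{j+1}$ is an instance of the ``Portuguese transformation'' used in the factorisation of almost periodic matrix functions (see \cite{BKS}).

\begin{lemma}\label{step}
The terms $\tau_{j+1,e}$ can be chosen so that $G_{j+1}=P_jG_jQ_j$, where $Q_j$ is invertible over $\mathcal V$, the matrix $P_j-I$ has only terms of negative degree, and the first block row of $P_j$ is $(A_j,\,-\zeta_j^{-1}I)$.
\end{lemma}

\begin{proof}
Direct multiplication gives
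\begin{equation}\label{port}
\begin{pmatrix}A_j&-\zeta_j^{-1}I\\0&A_j^{-1}\end{pmatrix}G_j\begin{pmatrix}I&\zeta_{j+1}I\\0&I\end{pmatrix}=\begin{pmatrix}\zeta_{j+1}^{-1}I&0\\I-\tau_{j,0}A_j^{-1}&\zeta_{j+1}I\end{pmatrix}.
\end{equation}
Expand the geometric series:
\begin{equation}\label{geom}
\tau_{j,0}A_j^{-1}=\sum_{\nu\in\NN^N}S(\nu)\,\tau_{j,0}\,\tau_j^{-\nu},\qquad\tau_j^{-\nu}=\prod_{e\ge1}\tau_{j,e}^{-\nu_e}.
\end{equation}
Here $S(\nu)$ is the sum of all products in which each $D_{j,e}$ occurs $\nu_e$ times. It has entries in $\V$.

By Proposition~\ref{prog} and the definition of the $W_e$, we have $S(o_0)=s_0I$ and $S(o_e)=s_eD_{j+1,e}$ for $e\ge1$. Each scalar $s_e$ is a positive integer, multiplied by $\eta_j$ if $e=a_j$. Define
\[
\tau_{j+1,0}=s_0\,\tau_{j,0}\,\tau_j^{-o_0},\qquad\tau_{j+1,e}^{-1}=s_e\,\tau_{j,0}\,\tau_j^{-o_e}\quad(e\ge1).
\]
Then \eqref{tau} holds for $j+1$ by \eqref{xrec}, and the new monomials are independent because $\U_j$ is invertible. We obtain
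\[
I-\tau_{j,0}A_j^{-1}=\Phi_{j+1}-J_{\mathrm{heavy}}-J_{\mathrm{light}},
\]
where the last two matrices collect the summands of \eqref{geom} with $\nu$ heavy and with $\nu$ light.

By Lemma~\ref{select}, the terms of $J_{\mathrm{heavy}}$ have degree $\le-3w_{j+1,0}<-\delta_{j+1}$. We remove them by adding $\zeta_{j+1}J_{\mathrm{heavy}}$ times the first block row of \eqref{port} to the second; this multiplier has negative degree. The finitely many terms of $J_{\mathrm{light}}$ have valuation $\ge3x_{j+1,0}\ge\varepsilon_{j+1}$. We remove them by adding the second block column times $\zeta_{j+1}^{-1}J_{\mathrm{light}}$ to the first; this multiplier has entries in $\mathcal V$.
\end{proof}

\subsection{A module without finite Gröbner basis}

Let $\mathcal U$ be the $\mathcal V$-module generated by the columns of $G_0$. We write its elements in two blocks, $h=(h',h'')$.

\begin{lemma}\label{gap}\leavevmode
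\begin{enumerate}
\item If $h\in\mathcal U$ has degree $\le0$, then the terms of degree $0$ in $h'$ are integral.
\item For every $\eta>0$ there is an $h\in\mathcal U$ of degree $\le0$ such that $h'$ has a nonintegral term of degree $>-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_j=P_{j-1}\cdots P_0h$. By Lemma~\ref{step}, $h\mapsto h_j$ is a bijection from $\mathcal U$ onto the module generated by the columns of $G_j$. It preserves the degree and the part of highest degree.

(1) The first block of $h_j$ is $\zeta_j^{-1}$ times a vector over $\mathcal V$. So the terms of degree $0$ in $h'$ have valuation $\ge-\varepsilon_j$ for all $j$, and $\varepsilon_j\to0$.

(2) Choose $j$ with $w_{j,N}<\eta$. Let $c=\pi^{x_{j+1,0}}$, and let $f$ be a standard basis vector. By \eqref{scale}, $c\,\Phi_{j+1}$ has entries in $\mathcal V$. So there is an $h\in\mathcal U$, of degree $0$, with
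\[
h_{j+1}=G_{j+1}\begin{pmatrix}c\,\zeta_{j+1}f\\-c\,\Phi_{j+1}f\end{pmatrix}=\begin{pmatrix}cf\\0\end{pmatrix}.
\]
The first block row of $P_i$ gives $h'_i=A_i^{-1}(h'_{i+1}+\zeta_i^{-1}h''_i)$. Let us work modulo terms of degree $<-w_{j,N}$. By \eqref{scale}, we have $\zeta_i^{-1}\equiv0$ for $i\le j$ and $A_i^{-1}\equiv I$ for $i<j$. Hence $h'\equiv cA_j^{-1}f$. As the monomials of the $\tau_{j,e}$ are independent and $D_{j,N}=I$, the vector $h'$ contains the term $c\,\tau_{j,N}^{-1}f$. This term has degree $-w_{j,N}$ and valuation $x_{j+1,0}-x_{j,N}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Multiply $G_0$ by a monomial and by a scalar $\gamma\in\K^\times$ so that its entries lie in $\V[X_0,\dots,X_N,Y]$. Let $U$ be the module generated over this ring by the resulting columns. Suppose that $U$ has a finite Gröbner basis. Dividing each element of the basis by $\gamma$ and by a suitable monomial gives vectors $g_1,\dots,g_r\in\mathcal U$ of degree $0$.

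Let $h\in\mathcal U$ have degree $\le0$. A monomial multiple of $\gamma h$ lies in $U$. The division algorithm therefore writes $h$ as a sum of vectors $\mu g_i$, where each $\mu$ is an integral Laurent term of degree $\le0$.

Choose $\eta>0$ such that no $g_i$ has a term with degree in $(-\eta,0)$. The terms of $h'$ of degree $>-\eta$ then come only from the terms of degree $0$ of the $g'_i$. These are integral by Lemma~\ref{gap}(1). This contradicts Lemma~\ref{gap}(2).

So $\LT(U)$ is not finitely generated, and Lemma~\ref{basic}(1) provides the required ideal and order.
\end{proof}

\section{When is a Bézout domain Gröbner for an order?}

We first collect what the value group does and does not determine. Recall that the \emph{rational rank} of $\V$ is the dimension of $\Gamma\otimes\QQ$.

\begin{corollary}[The role of the value group]\label{groups}\leavevmode
\begin{enumerate}
\item A valuation domain is Gröbner for all orders in two variables iff its rational rank is $\le1$. It is then Gröbner for all orders of width $\le2$.
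\item The ring $\bigcup_d\CC[[\pi^{1/d}]]$ of Puiseux series is Gröbner for all orders. Its extension $\CC[[\pi^\QQ]]$, which has the same value group and residue field, is not.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A value group of rational rank $\le1$ embeds in $\QQ$, and Theorem~\ref{thA} applies. If the rational rank is $\ge2$, then either $\dim\V>1$, or $\Gamma$ has an irrational ratio $\theta$. In the latter case $\V$ resonates with the order given by the weights $(1,\theta)$. In both cases Proposition~\ref{nec} applies.

(2) A finitely generated polynomial ideal over the Puiseux ring is extended from some Noetherian ring $\CC[[\pi^{1/d}]]$, over which the Puiseux ring is flat. Use Lemma~\ref{basic}(3) and Theorem~\ref{thB}.
\end{proof}

Let us finally return to the algorithms of \cite{GLNY}.

\begin{corollary}[Termination of Buchberger's algorithm in width $\le2$]
Let $\R$ be a Prüfer domain and $>$ an order of width $\le2$. Then $\R$ is Gröbner for $>$ iff $\dim\R\le1$ and no localisation of $\R$ at a maximal ideal resonates with $>$.

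If these conditions hold and $\R$ is a Bézout domain with a divisibility test, then Buchberger's algorithm terminates on every finitely generated submodule $U$ of $\R[\uX]^m$. Schreyer's method, started from this order, then gives a free resolution of $\R[\uX]^m/U$ of length $\le n+1$.
\end{corollary}

\begin{proof}
Being Gröbner for $>$ passes to localisations by Lemma~\ref{basic}(3), so the conditions are necessary.

Conversely, let $I$ be finitely generated and let $\m$ be a maximal ideal of $\R$. By Theorem~\ref{thA}, some generators $g_1,\dots,g_r$ of $I$ form a Gröbner basis over $\R_\m$. As $\R$ is coherent, the syzygies of the $\LT(g_i)$ have finitely many homogeneous generators (see \cite{LNY}). The corresponding combinations of the $g_i$ have standard representations over $\R_\m$, hence over $\R[1/a]$ for some $a\notin\m$. By Buchberger's criterion, the $g_i$ form a Gröbner basis over $\R[1/a]$. Finitely many such elements $a$ generate the unit ideal, and the union of the corresponding bases is a Gröbner basis of $I$.

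Lemma~\ref{basic}(1) holds over any base ring and extends this to submodules. The last assertions then follow from \cite[Theorems~4.6 and~6.2]{GLNY}.
\end{proof}

\begin{remark}
Theorem~\ref{thB} shows that the hypothesis on the width cannot be removed from Theorem~\ref{thA}. Our example uses several million variables, and we have not tried to reduce this number. We do not know the least width for which the criterion of Theorem~\ref{thA} fails; in particular, we leave the case of width $3$ open.
\end{remark}

\end{document}
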